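\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\sub}[1]{#1^{\downarrow}}

\title{A short proof of the diameter bound\\ for hyperbolic random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperbolic random graphs are a standard geometric model of scale-free networks.
For power-law exponents $2<\beta<3$, Friedrich and Krohmer (2015) bounded the
diameter of the giant component by $\Oh((\log n)^{2/(3-\beta)})$ with
probability $1-\Oh(n^{-3/2})$. M\"uller and Staps (2019) obtained the optimal
order $\Oh(\log n)$, with probability $1-o(1)$, by a considerably longer
argument.

\medskip
We derive both results from one observation: a shortest path can be cut short if
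it stays too long behind an edge. The theorem of Friedrich and Krohmer then
follows from a single union bound. Counting subtrees of a binary tree improves
it to $\Oh(\log n)$, for all components and with probability $1-\Oh(n^{-c})$ for
any fixed $c$. The proofs start from the definition of the model and use no
earlier result about it.
\end{abstract}

\section{Introduction}

Many large networks combine a heavy-tailed degree distribution with strong
clustering and short distances. Placing the nodes in a space of negative
curvature produces all three features at once.

\medskip
\textbf{Hyperbolic random graphs.}
In the model of Krioukov et al.~\cite{KPKVB}, $n$ random points in a hyperbolic
disc are joined whenever they are close to each other. The degrees follow a
power law with an adjustable exponent $\beta$, and the clustering coefficient is
bounded away from zero~\cite{GPP}. For $2<\beta<3$, one component has linear
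size~\cite{BFMgiant} and all others have polylogarithmic size~\cite{KM15,KM19}.

\medskip
\textbf{Diameter.}
Table~\ref{tab:bounds} lists the upper bounds on the diameter in this range. The
first is due to Kiwi and Mitsche~\cite{KM15}. Friedrich and Krohmer~\cite{FK}
lowered the exponent with the simplest earlier proof that we know of. From
asymptotic formulas for connection angles and for the measure of intersecting
balls, they construct paths, in two phases, from an inner band to a central
clique. They then confine paths in the outer band to narrow sectors, count the
nodes there with a Chernoff bound, and use that the giant component contains the
central clique. In a separate theorem they show that the diameter is
$\Omega(\log n)$.

M\"uller and Staps~\cite{MS} proved the matching upper bound. They couple a
Poissonized graph to an idealized model, dissect that model into boxes, and lead
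paths around clusters of empty boxes by a planar separation argument. Benjert,
Lakis, Lengler and Ravi~\cite{BLLR} extended this to threshold geometric
inhomogeneous random graphs of any dimension, using a boundary connectivity
theorem and a renormalization scheme.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Source} & \textbf{Diameter} & \textbf{Stated probability}\\
\midrule
Kiwi and Mitsche~\cite{KM15}
 & $\Oh((\log n)^{\frac{32}{(3-\beta)(5-\beta)}+1+o(1)})$ & $1-o(1)$\\
Friedrich and Krohmer~\cite{FK}
 & $\Oh((\log n)^{\frac{2}{3-\beta}})$ & $1-\Oh(n^{-3/2})$\\
M\"uller and Staps~\cite{MS} & $\Oh(\log n)$ & $1-o(1)$\\
\midrule
Theorem~\ref{thm:polylog}
 & $\Oh((\log n)^{\frac{2}{3-\beta}})$ & $1-\Oh(n^{-2})$\\
Theorem~\ref{thm:log} & $\Oh(\log n)$ & $1-\Oh(n^{-c})$, any fixed $c$\\
\bottomrule
\end{tabular}
\caption{Upper bounds for hyperbolic random graphs with $2<\beta<3$.}
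\label{tab:bounds}
\end{table}

\medskip
\textbf{Our contribution.}
We give an elementary proof of the main theorem of~\cite{FK}, their Theorem~1.
Our version covers every component and has a smaller failure probability.

\begin{theorem}\label{thm:polylog}
Let $2<\beta<3$ and $C\in\mathbb R$. With probability $1-\Oh(n^{-2})$, every
component of the hyperbolic random graph $\mathcal G(n,\alpha,C)$, and in
particular the giant component, has diameter
$\Oh((\log n)^{\frac{2}{3-\beta}})$.
\end{theorem}

The proof, in Section~\ref{sec:polylog}, constructs no path to the center. We
take an arbitrary shortest path and ask where its nodes can lie. The answer is
deterministic, and the only probabilistic input is that large boxes are unlikely
to be empty. We need no intersection measures, concentration inequalities,
Poissonization or facts about the giant component. In Section~\ref{sec:log}, the
same lemmas and a different union bound give the optimal order.

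\begin{theorem}\label{thm:log}
Let $2<\beta<3$, $C\in\mathbb R$ and $c>0$. There is a constant
$K=K(\beta,C,c)$ such that, with probability $1-\Oh(n^{-c})$, every component of
$\mathcal G(n,\alpha,C)$ has diameter at most $K\log n$.
\end{theorem}

Several ingredients come from earlier work, although we prove all that we use.
Lemma~\ref{lem:mono} is the monotonicity property of Bode, Fountoulakis and
M\"uller~\cite{BFMconn}. Its use to trap paths between nodes of smaller radius
appears in~\cite{FK,KM19}. The dyadic boxes are those of~\cite{MS}, drawn
directly in the disc. Rerouting through occupied boxes and the Peierls-type
count of connected sets of boxes are also ideas from~\cite{MS,BLLR}. The new
step is to reroute along a single edge, for one box at a time
(Lemma~\ref{lem:shortcut}), and to count the boxes below which the path has many
nodes. These boxes automatically form a tree, so clusters of empty boxes and
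their boundaries never have to be considered.

\section{Notation and Preliminaries}

Fix $\frac12<\alpha<1$ and $C\in\mathbb R$. The power-law exponent is
$\beta=2\alpha+1$, so $\frac1{1-\alpha}=\frac2{3-\beta}$. Implicit constants may
depend on $\alpha$ and $C$, and $n$ is assumed to be large.

Let $D_n$ be the hyperbolic disc of radius $R=2\ln n+C$ around the origin. We
write $(r_v,\varphi_v)$ for the polar coordinates of a point $v$, and
$\Delta\varphi_{u,v}\in[0,\pi]$ for the angle between $u$ and $v$ at the origin.
The hyperbolic distance is given by
\begin{equation}\label{eq:dist}
\cosh\dist(u,v)=\cosh r_u\cosh r_v-\sinh r_u\sinh r_v\cos\Delta\varphi_{u,v}.
\end{equation}
The nodes of $\mathcal G(n,\alpha,C)$ are $n$ independent points of $D_n$. Each
has a uniform angle and, independently, a radius with density
\[
\rho(r)=\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1},\qquad 0\le r\le R.
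\]
We denote the distribution of a node by $\mu$. Two nodes $u,v$ are adjacent if
$\dist(u,v)\le R$. This condition is preserved when one point moves toward the
origin or reduces its angle to the other.

\begin{lemma}\label{lem:mono}
Let $u,v,w\in D_n$ with $\dist(u,w)\le R$. If $r_v\le r_u$ and
$\Delta\varphi_{v,w}\le\Delta\varphi_{u,w}$, then $\dist(v,w)\le R$.
\end{lemma}

\begin{proof}
Let $f(r)=\cosh r\cosh r_w-\sinh r\sinh r_w\cos\Delta\varphi_{v,w}$. This
function is convex, as $f''=f>0$. We have $f(0)=\cosh r_w\le\cosh R$ and
$f(r_u)\le\cosh\dist(u,w)\le\cosh R$. Hence
$\cosh\dist(v,w)=f(r_v)\le\cosh R$.
\end{proof}

\noindent\textbf{The tree of boxes.}
Set
\[
h=\lceil\log_2(6\pi e^{R/2})\rceil\qquad\text{and}\qquad R_i=R-i\ln2,
\]
so that $2^h=\Theta(n)$ and $R_h=R/2-\Oh(1)$. For $0\le i<h$, \emph{layer} $i$
consists of the points with radius in $(R_{i+1},R_i]$. Layer $h$ consists of the
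points with radius at most $R_h$. We cut layer $i$ into $2^{h-i}$ \emph{boxes}
according to the angular intervals $[2\pi j2^{i-h},\,2\pi(j+1)2^{i-h})$,
$0\le j<2^{h-i}$. A box is \emph{empty} if it contains no node.

The boxes partition $D_n$ and form a complete binary tree. The root is layer
$h$, and the children of a box in layer $i\ge1$ are the two boxes of layer $i-1$
that halve its interval. We write $\sub B$ for the union of a box $B$ and all
its descendants.

The \emph{side boxes} of $B$ are its cyclic predecessor and successor in the
same layer. The \emph{wedge} $W(B)$ consists of all points of $D_n$, of any
radius, whose angle lies in the interval of $B$ or of a side box of $B$. In
layers $h$ and $h-1$ these three boxes are not distinct, and $W(B)=D_n$. In each
layer, a given point lies in the wedges of at most three boxes.

\begin{lemma}\label{lem:boxes}
Let $B$ be a box in layer $i$.
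\begin{enumerate}
\item[(a)] Any two nodes in $W(B)$ with radius at most $R_i$ are adjacent. In
particular, the nodes in $B$ form a clique.
\item[(b)] We have $n\mu(B)\ge\lambda_i:=\kappa\,2^{(1-\alpha)i}$, where
$\kappa=\frac{\alpha\ln2}{48\pi}e^{-C/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The angle $\theta$ between the two nodes is at most
$6\pi2^{i-h}\le2^ie^{-R/2}=e^{R/2-R_i}$. Move both points out to radius $R_i$.
By~\eqref{eq:dist}, their distance $d$ now satisfies
\[
\cosh d=1+(1-\cos\theta)\sinh^2R_i\le1+\tfrac18\theta^2e^{2R_i}
\le1+\tfrac18e^R\le\cosh R.
\]
By Lemma~\ref{lem:mono}, the distance stays at most $R$ when we move them back
one after the other.

(b) The box covers all radii in $(R_{i+1},R_i]$. These radii tend to infinity
with $n$, so they satisfy
$\rho(r)\ge\frac\alpha2e^{\alpha(r-R)}\ge\frac\alpha42^{-\alpha i}$. Therefore
$\mu(B)\ge2^{i-h}\cdot\ln2\cdot\frac\alpha42^{-\alpha i}$, and the claim follows
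from $2^h\le12\pi e^{C/2}n$.
\end{proof}

The boxes are disjoint and $\lambda_i$ increases with $i$. Hence any $k$ fixed
distinct boxes $B_1,\dots,B_k$ in layers $\ell,\dots,h$ satisfy
\begin{equation}\label{eq:empty}
\Pr[B_1,\dots,B_k\text{ are all empty}]
=\Bigl(1-\sum_{j=1}^k\mu(B_j)\Bigr)^n\le e^{-k\lambda_\ell}.
\end{equation}

\section{Polylogarithmic Upper Bound}\label{sec:polylog}

The two lemmas of this section hold for every placement of the nodes. Let $P$ be
a shortest path between two nodes of the same component, and let $|P|$ be its
number of nodes. Since each box is a clique, it contains at most two nodes of
$P$. We call a box $B$
\begin{itemize}
\item \emph{crowded} if $\sub B$ contains more than four nodes of $P$, and
\item \emph{terminal} if $W(B)$ contains an endpoint of $P$.
\end{itemize}
The parent of a crowded box is crowded, and each layer has at most six terminal
boxes.

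\begin{lemma}\label{lem:shortcut}
Every crowded box is terminal or has an empty side box.
\end{lemma}

\begin{proof}
Suppose that a box $B$ in layer $i$ is a counterexample. As $B$ is not terminal,
$W(B)\ne D_n$, so $B$ and its side boxes are three distinct boxes. Pick nodes
$a$ and $b$, one from each side box. They are adjacent by
Lemma~\ref{lem:boxes}(a). Let $A$ be the closed arc from $\varphi_a$ to
$\varphi_b$ that runs through the interval of $B$, and let
\[
S=\{v\in D_n : r_v>R_i,\ \varphi_v\in A\}
\]
be the region behind the edge $\{a,b\}$. Then
$\sub B\setminus B\subseteq S\subseteq W(B)$. Thus $S$ contains at least three
nodes of $P$, but neither endpoint.

We claim that every node $y\notin S$ with a neighbor $u\in S$ is equal or
adjacent to one of $a,b$. If $\varphi_y\in A$, then $r_y\le R_i$ and
Lemma~\ref{lem:boxes}(a) applies. Otherwise, a shortest arc from $\varphi_y$ to
$\varphi_u$ passes through an end of $A$, say $\varphi_a$. Then
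$\Delta\varphi_{a,y}\le\Delta\varphi_{u,y}$ and $r_a\le R_i<r_u$, so
Lemma~\ref{lem:mono} gives $\dist(a,y)\le R$.

Now let $y$ be the node of $P$ just before its first node in $S$, and let $z$ be
the node just after its last node in $S$. Along $P$, they are at least four
edges apart. By the claim, at most three edges join them through $\{a,b\}$. This
is impossible for a shortest path.
\end{proof}

The crowded boxes control the length of the path. For $1\le\ell\le h$, let
$T_\ell$ be the set of crowded boxes in layers $\ell,\dots,h$. This set is
either empty or a subtree containing the root.

\begin{lemma}\label{lem:length}
If layer $\ell$ has $t$ crowded boxes, then $|P|\le4+10\,|T_\ell|+2^{\ell+2}t$.
\end{lemma}

\begin{proof}
If the root is not crowded, then $|P|\le4$. Otherwise, charge each node $v$ of
$P$ to the box $B\in T_\ell$ farthest from the root with $v\in\sub B$. A box in
a layer $i>\ell$ is charged for at most two nodes of its own, and for at most
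four nodes per child that is not crowded. This makes at most ten. If $B$ is in
layer $\ell$, then $\sub B$ consists of fewer than $2^{\ell+1}$ boxes, so $B$ is
charged for fewer than $2^{\ell+2}$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Let $\ell\ge1$ be minimal with $\lambda_\ell\ge3\ln n$. Then
$2^\ell=\Oh((\log n)^{1/(1-\alpha)})$, and in particular $\ell\le h$. There are
$\Oh(n)$ boxes, so by~\eqref{eq:empty}, with probability $1-\Oh(n^{-2})$ no box
in layers $\ell,\dots,h$ is empty. On this event, consider any shortest path
$P$. By Lemma~\ref{lem:shortcut}, all boxes of $T_\ell$ are terminal, so there
are at most six of them per layer. Lemma~\ref{lem:length} gives
\[
|P|\le4+60h+24\cdot2^\ell=\Oh\bigl((\log n)^{\frac1{1-\alpha}}\bigr)
=\Oh\bigl((\log n)^{\frac2{3-\beta}}\bigr).\qedhere
\]
\end{proof}

\section{Logarithmic Upper Bound}\label{sec:log}

In the last estimate, only the term $24\cdot2^\ell$ is more than logarithmic. We
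therefore take $\ell$ to be a constant. Empty boxes then do occur in layers
$\ell,\dots,h$, but they are too rare to support a large tree $T_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Fix a constant $\ell\ge1$ with $\lambda_\ell\ge32+c$. A \emph{candidate} is a
subtree of exactly $8h$ boxes that contains the root and lies in layers
$\ell,\dots,h$. It is \emph{bad} if the side boxes of its members include at
least $h$ distinct empty boxes.

A candidate is determined by listing its boxes in breadth-first order and
recording, with two bits per box, which children are present. So there are at
most $2^{16h}$ candidates. The members of a candidate have at most $16h$ side
boxes in total, and $h$ of these can be chosen in at most $2^{16h}$ ways.
By~\eqref{eq:empty},
\[
\Pr[\text{some candidate is bad}]\le2^{32h}e^{-h\lambda_\ell}\le2^{-ch}
=\Oh(n^{-c}).
\]

Assume that no candidate is bad, and consider any shortest path $P$. Suppose
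that $|T_\ell|\ge8h$. By deleting leaves from $T_\ell$ we obtain a candidate
that consists of crowded boxes. At most $6h$ of them are terminal, so by
Lemma~\ref{lem:shortcut} at least $2h$ have an empty side box. Each box is a
side box of at most two boxes, so this candidate is bad, a contradiction. Hence
$|T_\ell|<8h$, and Lemma~\ref{lem:length} gives
\[
|P|\le4+(10+2^{\ell+2})\cdot8h=\Oh(\log n).\qedhere
\]
\end{proof}

\section{Conclusion}

One local shortcut yields both the polylogarithmic bound of Friedrich and
Krohmer and the logarithmic bound of M\"uller and Staps. The order in
Theorem~\ref{thm:log} is best possible by the lower bound in~\cite{FK}, which we
have neither used nor reproved.

The proof of Theorem~\ref{thm:log} also applies at $\beta=3$ when the average
degree is large. There $\alpha=1$ and $\lambda_i=\kappa$ for all $i$, and
$\kappa\ge32+c$ once $C$ is sufficiently negative. This recovers the second case
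of the main theorem of~\cite{MS}. For $\beta=3$ and small average degree, empty
boxes are common in every layer and the count in Section~\ref{sec:log} gives no
bound.

\end{document}
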